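\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\begin{document}

\title{Exact weak-coupling threshold and thermal stability of chirality for dipoles in triangular ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipolar bosons on a frustrated triangular ladder may form a chiral superfluid or a non-chiral two-component superfluid. Simulations of finite ladders indicate that weak dipolar repulsion drives a transition between the two, and that it stays visible at finite temperature. We prove a quantitative form of both statements for the infinite ladder at weak coupling, at every filling and with the complete dipolar tail. The outcome depends on the sign of the Fourier transform of the interaction at the momentum separating the two band minima. If it is negative, the chirality tends to zero with the coupling. If it is positive, the chirality is nearly saturated and its correlation length is at least $\exp(c\sqrt{Ut}/k_BT)$, with $U$ the on-site repulsion, $t$ the hopping rate and $c>0$. The bound holds from $T=0$, where it gives true long-range order, to $k_BT\ll\sqrt{Ut}/\ln(t/U)$, far above the mean-field splitting of the two phases.
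\end{abstract}

\maketitle

Frustration can force a quantum liquid to choose a handedness. In zigzag spin chains this produces vector-chiral phases~\cite{Nersesyan,Hikihara}. Lattice bosons form instead a chiral superfluid~(CSF), in which the particles select one of two degenerate band minima~\cite{Greschner}. Its competitor is a two-component superfluid~(2SF) that populates both. Frustrated bosons have been realized in optical lattices~\cite{Struck} and in superconducting triangular ladders~\cite{Molinelli}, while magnetic atoms provide inter-site interactions~\cite{Baier,Su}.

The competition between the two phases has been studied by bosonization, by two-body scattering in the dilute limit, and by the density-matrix renormalization group~(DMRG)~\cite{Hikihara,Greschner,Kolezhuk,Mishra}. Dasgupta \emph{et al.}~\cite{Dasgupta} recently found that a small dipolar repulsion turns the CSF into the 2SF. Their evidence consists of DMRG on $120$ sites with the interaction cut after two neighbors, thermal simulations on $30$ sites, and a qualitative mean-field argument. They took the mean-field splitting of the phases as the limiting temperature scale. Subsequent work has addressed ground states of hard-core dipoles~\cite{Anyon,Liquid}.

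A thermally activated chiral correlation length is known for classical ladders~\cite{Kawamura}, and is expected for bosons with a double-well dispersion from the energy of a mean-field domain wall~\cite{Liu,Chou}. We know of no proof for the quantum ladder. The Peierls argument~\cite{Peierls} has quantum versions based on reflection positivity~\cite{FL}, or on a classical parent model that orders at positive temperature~\cite{YinLucas}, but neither is available here.

In this paper, we treat the itinerant model of Ref.~\cite{Dasgupta} rigorously at weak coupling, in the thermodynamic limit and at finite temperature. We show that the mean-field criterion locates the loss of chirality exactly in this limit. We also show that the mean-field splitting does not limit the temperature. Chirality persists over exponentially long distances up to a parametrically higher scale, set by the cost of a domain wall.

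\paragraph{Model.--}
Numbering the sites along the zigzag, the Hamiltonian is
\begin{align}
H={}&-t\sum_j\big(b_j^\dagger b_{j+1}-\eta\, b_j^\dagger b_{j+2}+\text{H.c.}\big)\nonumber\\
&+\frac U2\sum_j n_j(n_j-1)+\sum_{j,\,r>0}V_r\,n_jn_{j+r}.\label{eq:H}
\end{align}
For dipoles tilted by an angle $\theta$ from the normal of the ladder towards its transverse direction,
\begin{equation}
V_{2j}=\frac V{j^3},\qquad V_{2j-1}=\frac V{R_j^3}\Big(1-\frac{9\sin^2\theta}{4R_j^2}\Big),
\end{equation}
with $R_j^2=j^2-j+1$. We take $U>0$, $V\ge0$ and $\sin^2\theta\le4/9$, so that all couplings are repulsive, and set $t=k_B=1$.

For $\eta>1/4$ the dispersion, measured from the band bottom, is $\varepsilon_q=4\eta(\cos q-\cos Q)^2$, with $\cos Q=1/4\eta$. We call its minima $\pm Q$ valleys. The interaction enters through
\begin{equation}
\tilde V_q=U+2\sum_{r>0}V_r\cos(qr),
\end{equation}
and the chirality is $\kappa_j=(b_{j+1}^\dagger b_j-b_j^\dagger b_{j+1})/2i$. A condensate of density $\rho$ in a single valley has $|\langle\kappa_j\rangle|=\rho\sin Q$.

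By an equilibrium state we mean a translation-invariant state of the infinite ladder that minimizes the free energy per site at filling $\rho$. At $T=0$ it is a ground state.

\paragraph{Chirality at weak coupling.--}
We introduce an energy $w$ and a small parameter $\delta$,
\begin{equation}
w=\sqrt U,\qquad \delta=\Big(w+\frac Tw|\ln w|\Big)^{1/3}.
\end{equation}
The ladder is divided into blocks $x$ of $\lfloor1/\delta\rfloor\lfloor\delta/w\rfloor\simeq1/w$ sites, which is of the order of the healing length. We write $\bar\kappa_x$ for the average of $\kappa_j$ over block $x$.

\emph{Theorem.} Fix $\eta>1/4$, $\rho>0$, $\theta$ and $V/U$ as above, with $\tilde V_{2Q}\neq0$. There are constants $c,C,\delta_0>0$ such that for $\delta\le\delta_0$ every equilibrium state has the following properties.

(a) If $\tilde V_{2Q}>0$, then for all blocks $x,y$
\begin{equation}
\big|\langle\bar\kappa_x\bar\kappa_y\rangle-\rho^2\sin^2Q\big|\le C\delta+C|x-y|\,e^{-cw/T},\label{eq:a}
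\end{equation}
where the last term is absent at $T=0$.

(b) If $\tilde V_{2Q}<0$, then $\langle\bar\kappa_x^2\rangle\le C\delta^2$. In every block each valley holds half of the particles, up to relative root-mean-square fluctuations of at most $C\delta$.

The complete proof is given in the Supplemental Material.

\paragraph{Dipole-induced transition.--}
Let $\kappa^2$ be the long-distance (Ces\`aro) limit of $\langle\kappa_i\kappa_j\rangle$. At $T=0$ the Theorem gives
\begin{equation}
\kappa^2=\begin{cases}\rho^2\sin^2Q+O(U^{1/6}),&\tilde V_{2Q}>0,\\ O(U^{1/3}),&\tilde V_{2Q}<0.\end{cases}
\end{equation}
The first line is true long-range order at fixed small $U$. As $U\to0$ the order parameter therefore becomes a step function of $V/U$, with the step at
\begin{equation}
\frac{V_c}U=-\frac1{2\Sigma},\qquad \Sigma=\sum_{r>0}\frac{V_r}V\cos(2Qr),\label{eq:Vc}
\end{equation}
provided $\Sigma<0$. The threshold does not depend on the filling. Since $\Sigma$ is linear in $\sin^2\theta$, Eq.~\eqref{eq:Vc} also locates the transition driven by tilting the dipoles.

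For $\theta=0$ and $\eta=0.6$ the series gives $\Sigma\simeq-0.73$ and $V_c\simeq0.7U$. This is about $10\%$ above the value obtained from the first two neighbors alone.

If $\Sigma\ge0$, chirality survives at every fixed $V/U$ once $U$ is small enough. This is the case for $\eta$ slightly above $1/4$. The collapse of the critical $V$ near $\eta=1/4$, reported in Ref.~\cite{Dasgupta} for $U=t$, is hence not a weak-coupling effect. Conversely, a small critical $V/t$ does not require a flat band. Lowering $U$ achieves it wherever $\Sigma<0$.

\paragraph{Finite temperature.--}
Restoring units, Eq.~\eqref{eq:a} shows that the chiral correlations stay close to saturation over at least
\begin{equation}
\exp\big(c'\sqrt{Ut}/k_BT\big)\quad\text{for}\quad k_BT\ll\frac{\sqrt{Ut}}{\ln(t/U)}
\end{equation}
healing lengths, with $c'>0$. The mean-field splitting $\rho\tilde V_{2Q}$ is only of order $U$. At a temperature equal to that splitting, the chiral domains are still exponentially long in $\sqrt{t/U}$. The contrast between cases (a) and (b), and the threshold \eqref{eq:Vc}, persist throughout this larger window.

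\paragraph{Domain walls.--}
Part (a) follows from an inequality that also holds out of equilibrium. Let $\sigma_x=\pm1$ be the sign of the valley imbalance of block $x$. Consider a segment of $R\ge2$ blocks, with the Hamiltonian \eqref{S:H} below, and let $\Pi$ project onto $\sigma_1\neq\sigma_R$.

\emph{Proposition.} Under the assumptions of part (a), any state of the segment whose free energy exceeds the minimum by $G$ satisfies
\begin{equation}
\langle\Pi\rangle\le C\big(G/w+\delta+R\,e^{-cw/T}\big).\label{eq:prop}
\end{equation}

The proof has three steps. First, opposite chiralities in adjacent blocks cost a free energy of order $w$. Second, cutting the ladder gains only $O(\delta w)$, whatever the length of the pieces. To show this we measure the condensate amplitude at the ends of the pieces, and rejoin them after a phase rotation and, if needed, a time reversal. Every wall can then be charged against the exact free energy, without knowing anything about the phonons. Third, these static bounds control a Peierls expansion in space and imaginary time, whose weights need not be positive.

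\paragraph{Conclusions.--}
For weakly interacting dipoles on the infinite triangular ladder we have proved chiral long-range order, its loss at the threshold \eqref{eq:Vc}, and an activated lower bound on the chiral correlation length with energy scale $\sqrt{Ut}$. The proof uses only that $0\le V_r\le CU/r^3$, so it applies to other repulsive tails as well.

The results are asymptotic. We have not evaluated the constants, which deteriorate as $\tilde V_{2Q}\to0$ or $\eta\to1/4$, and we make no claim about $U=t$. On the 2SF side we prove that $\kappa^2$ is small, not that it vanishes identically. A matching upper bound on the correlation length and the pinned spin-$1/2$ model of Ref.~\cite{Dasgupta} are not treated.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplemental Material}

\paragraph{Notation.--}
Positive constants $c,C$ may change from line to line. They depend only on $\eta$, $\theta$, $V/U$ and a compact range of $\rho>0$. We use only that $\delta$ is small, that $w\le\delta^3$, and that $T|\ln w|\le\delta^3w$. A \emph{cell} has $\ell=\lfloor\delta/w\rfloor$ consecutive sites, and a block has $k=\lfloor1/\delta\rfloor$ cells. Thus
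\begin{equation}
U\ell\asymp\delta w,\qquad U\ell^2\asymp\delta^2,\qquad 1/\ell\le C\delta^2,\qquad k\ell\asymp1/w .
\end{equation}
We write $|A|^2=A^\dagger A$, and use the same symbol for a one-body operator and its second quantization. Inequalities between one-body operators carry over to Fock space.

Let $V_0=U/2$ and $g=\tilde V_0+\frac12\min(0,\tilde V_{2Q})\asymp U$. For an interval $J$ of sites define
\begin{equation}
H_J=K_J+\sum_{i\le j}V_{j-i}|b_ib_j|^2-g\rho N_J+\tfrac12g\rho^2|J|,\qquad
K_J=\eta\sum_j|b_{j+1}+b_{j-1}-2\cos Q\,b_j|^2,\label{S:H}
\end{equation}
where $N_J$ is the particle number and only terms with all sites in $J$ are kept. This is Eq.~\eqref{eq:H} up to a chemical potential, a constant and boundary terms. Until the last paragraph, $\rho$ is just the parameter that fixes the chemical potential.

For a given state let $F_J=\langle H_J\rangle-TS_J$, with $S_J$ the entropy of $J$. Cutting an interval removes only non-negative terms, and entropy is subadditive. Hence $F_{J\cup J'}\ge F_J+F_{J'}$ for adjacent intervals. For the same reasons, a translation-invariant state with free energy $f$ per site has $F_J\le f|J|$. Let $\mathcal F(L)$ be the minimum of $F_J$ for $|J|=L$, and $f_*$ the infimum of $f$ over all translation-invariant states. Then $\mathcal F(L)\le f_*L$.

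\paragraph{Valley modes.--}
The one-body kernel of $K_J$ is spanned by $e^{\pm iQj}$. For a sufficiently long interval $B\subset J$, write the orthogonal projection of $(b_j)_{j\in B}$ onto these two waves as $\sum_\pm\alpha_{B,\pm}e^{\pm iQj}$. The $\alpha_{B,\pm}$ are combinations of the $b_j$ with coefficients $O(1/|B|)$.

The difference equation $u_{j+1}+u_{j-1}-2\cos Q\,u_j=h_j$ has the bounded Green function $\sin(Qr)/\sin Q$. Any wave function $u$ on $J$ therefore differs from the kernel element with the same first two values by at most $C(|J|\langle u,K_Ju\rangle)^{1/2}$ at every site. The $\alpha$'s reproduce kernel elements exactly, so for $j\in J$ and $B,B'\subset J$
\begin{equation}
\Big|b_j-\sum_\pm\alpha_{B,\pm}e^{\pm iQj}\Big|^2\le C|J|K_J,\qquad |\alpha_{B,\pm}-\alpha_{B',\pm}|^2\le C|J|K_J.\label{S:poinc}
\end{equation}

In a cell $I$ the two waves have Gram matrix $\ell[1+O(1/\ell)]$. Symmetric orthonormalization gives two boson modes $a_{I,\pm}=\sqrt\ell\,\alpha_{I,\pm}+O(\ell^{-1/2})\alpha_I$, with occupations $n_\pm$. Let $n$ be the number of particles in the cell, and put
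\[
n_0=n_++n_-,\qquad n_e=n-n_0,\qquad m=n_+-n_- .
\]
These operators commute, and Eq.~\eqref{S:poinc} gives $n_e\le C\ell^2K_I$. The distance from the mean-field minimum is measured by
\begin{equation}
\Phi_I=(n-\rho\ell)^2+n\,n_e+\begin{cases}n_+n_-,&\tilde V_{2Q}>0,\\ m^2,&\tilde V_{2Q}<0.\end{cases}
\end{equation}
For a block we set $s_x=(\rho k\ell)^{-1}\sum_{I\subset x}m_I$ and $\sigma_x=\operatorname{sgn}s_x$, with $\operatorname{sgn}0=1$.

\paragraph{Ideal gas.--}
Let $\lambda(E)=T\ln(1-e^{-E/T})$ and $f_0=\int\lambda(\varepsilon_q)\,dq/2\pi$, so that $-CT^{3/2}\le f_0\le0$.

\emph{Lemma 1.} Let $h$ be a one-body operator on $J$ with $h\ge\delta^2U$ and $h\ge K_J-C\ell^{-2}-Y$, where $Y$ has rank $r$. Then in every state
\[
\langle h\rangle-TS_J\ge f_0|J|-C(1+r+|J|/\ell)\,\delta^3w .
\]

\emph{Proof.} The minimum of the left side is $\operatorname{Tr}\lambda(h)$. Let $\mathcal N(E)$ be the fraction of momenta with $\varepsilon_q\le E$. The extrema of $\varepsilon_q$ are non-degenerate, so $\mathcal N(E+E')\le\mathcal N(E)+C\sqrt{E'}$. Moreover, $K_J$ differs by rank two from the kinetic operator on a ring. By min-max, $h$ has at most $|J|\mathcal N(E)+C(1+r+|J|/\ell)$ eigenvalues below $E$, and none below $\delta^2U$. Integrate this bound against $\lambda'(E)>0$, and use $|\lambda(\delta^2U)|\le CT|\ln w|\le C\delta^3w$. $\square$

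Applying Lemma 1 to $h=K_J+\delta^2U$ at temperature $2T$ bounds the entropy,
\begin{equation}
TS_J\le\tfrac12\langle K_J+\delta^2UN_J\rangle+C|J|T^{3/2}+C(1+|J|/\ell)\delta^3w.\label{S:ent}
\end{equation}
The on-site repulsion gives $H_J\ge K_J+\delta^2UN_J+\frac U4\sum_jn_j^2-CU|J|$. Hence also
\begin{equation}
F_J\ge f_0|J|+\frac U4\sum_{j\in J}\langle n_j^2\rangle-CU(|J|+\ell).\label{S:crude}
\end{equation}

For trial states we use a \emph{thermal cell}. This is the ideal-gas Gibbs state of $K_I$, restricted to wave functions that vanish on the two outermost sites at each end of $I$. The restricted operator has no eigenvalue below $c\ell^{-2}$, and at least $\ell\mathcal N(E)-C$ eigenvalues below $E$. Energies below $c\ell^{-2}$ contribute only $O(T)$ to $f_0\ell$. The ideal-gas free energy of the thermal cell is thus at most $f_0\ell+C\delta^3w$. Its one-body density matrix is at most $T$ times the inverse of the restricted operator. The pointwise bound preceding Eq.~\eqref{S:poinc} then shows that its density is at most $CT\ell\le C\delta^4$.

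Tile the ladder with thermal cells. Displace the field by $\sqrt\rho\,e^{iQj}$ if $\tilde V_{2Q}>0$, or by $\sqrt{2\rho}\cos(Qj)$ if $\tilde V_{2Q}<0$, and average over translations. Both classical fields have zero energy per site for the Hamiltonian \eqref{S:H}. By Wick's theorem,
\begin{equation}
f_*\le f_0+C\delta^2U.\label{S:upper}
\end{equation}

\paragraph{Condensation in a cell.--}
As in the cell method of Lieb and Yngvason~\cite{LY}, the kinetic gap of a cell dominates the interaction.

\emph{Lemma 2.} Let $J$ be an interval made of cells, and let $Y$ be a one-body operator of rank at most $C|J|/\ell$ with $0\le Y\le K_J/2$. Then in every state
\begin{equation}
F_J\ge f_0|J|+\langle Y\rangle+c\,\frac U\ell\sum_{I\subset J}\langle\Phi_I\rangle-C\,\frac{|J|}\ell\,\delta^3w.\label{S:cell}
\end{equation}

\emph{Proof.} Fix $\epsilon>0$ such that $\epsilon\ell^{-2}n_e\le K_I/2$. We first show that
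\begin{equation}
H_I\ge K_I-\epsilon\ell^{-2}n_e+c(U/\ell)\Phi_I-C\delta^3w.\label{S:op}
\end{equation}
All terms conserve $n$. For $n>M\ell$, with $M$ a large constant, the on-site repulsion alone gives $H_I-K_I\ge Un^2/4\ell$, which suffices.

For $n\le M\ell$ write $b_j=b_j^0+b_j^e$, where $b_j^0$ is the part in the two valley modes. With $P=b_i^0b_j^0$ and $E=b_ib_j-P$, we have $|b_ib_j|^2\ge|P|^2+P^\dagger E+E^\dagger P$. Up to corrections of relative order $1/\ell$,
\[
\ell P=a_+^2e^{iQ(i+j)}+a_-^2e^{-iQ(i+j)}+2\cos[Q(j-i)]\,a_+a_- .
\]
Since $0<Q<\pi/2$, the phases oscillating at momenta $2Q$ and $4Q$ have bounded sums along the cell. Using also $\sum_rrV_r\le CU$, we obtain
\begin{equation}
\sum_{i\le j}V_{j-i}|P|^2=\frac1\ell\Big(\frac{\tilde V_0}2n_0^2+\tilde V_{2Q}\,n_+n_-\Big)+O(U).
\end{equation}
Adding $-g\rho n_0+g\rho^2\ell/2$ turns the main term into $g(n_0-\rho\ell)^2/2\ell$ plus either $\tilde V_{2Q}n_+n_-/\ell$ or $|\tilde V_{2Q}|m^2/4\ell$, according to the sign of $\tilde V_{2Q}$.

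On these sectors the $b_j^0$ are bounded by a constant, and they commute with $b_i^e$ and $b_i^{e\dagger}$. For a normalized vector $\phi$ put $y_j=\|b_j^e\phi\|$. Then
\[
|\langle P\phi,E\phi\rangle|\le C(y_i+y_j+y_iy_j).
\]
Here, in the term $b_i^eb_j^e$, we moved $b_i^e$ to the left and used $[b_i^e,b_i^{e\dagger}]\le1$. Since $\sum_jy_j^2=\langle n_e\rangle$, the cross terms total at most
\[
CU\big(\langle n_e\rangle+\sqrt{\ell\langle n_e\rangle}\big)\le\tfrac12\epsilon\ell^{-2}\langle n_e\rangle+C\delta^3w .
\]
Replacing $n_0$ by $n$ and including the term $nn_e$ of $\Phi_I$ costs $O(Un_e)$, which is absorbed because $U\ell^2$ is small. This proves Eq.~\eqref{S:op}.

Now sum Eq.~\eqref{S:op} over cells, keeping the kinetic terms between cells and dropping the repulsion between them. Half of the $\Phi_I$ term is at least $\delta^2Un-C\delta^3w$. Apply Lemma 1 to $h=K_J-\epsilon\ell^{-2}\sum_In_{e,I}-Y+\delta^2U$. $\square$

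Equations \eqref{S:upper} and \eqref{S:cell} give $f_*=f_0+O(\delta^2U)$. We may therefore replace $f_0$ by $f_*$ in Eqs.~\eqref{S:crude} and \eqref{S:cell}. From here until the last paragraph we assume $\tilde V_{2Q}>0$.

\paragraph{Cost of a wall.--}
The next estimate balances gradient and potential energy, as for a classical interface~\cite{Modica}. Let
\[
d_x^2=\min_\pm\big[(s_x\mp1)^2+(s_{x+1}\mp1)^2\big].
\]

\emph{Lemma 3.} If $J$ consists of the blocks $x$ and $x+1$, then $F_J-f_*|J|\ge cw\langle d_x^2\rangle-C\delta^2w$.

\emph{Proof.} Let $u_I=\operatorname{sgn}m_I$, and let $v_x$ be its average over the cells of $x$. Since $(|m_I|-\rho\ell)^2\le C\Phi_I$,
\begin{equation}
d_x^2\le C(1-v_xv_{x+1})+\frac C{k\ell^2}\sum_{I\subset J}\Phi_I,\qquad
1-v_xv_{x+1}=\frac2{k^2}\sum_{I\subset x,\;I'\subset x+1}\mathbf 1[u_I\ne u_{I'}].
\end{equation}
For two boson modes, the Cauchy-Schwarz inequality in the number basis gives $a^\dagger a'+\text{H.c.}\le2\sqrt{(n+1)(n'+1)}$. Hence
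\[
\big(\sqrt{n+1}-\sqrt{n'+1}\big)^2\le|a-a'|^2+2 .
\]
Apply this to $a_{I,+}$ and $a_{I',+}$. If $u_I\neq u_{I'}$ and $\Phi_I+\Phi_{I'}\le c\ell^2$, one occupation is close to $\rho\ell$ and the other is a small fraction of $\rho\ell$. The left side is then at least $c\ell$. Therefore
\begin{equation}
\mathbf 1[u_I\ne u_{I'}]\le C|\alpha_{I,+}-\alpha_{I',+}|^2+C\ell^{-2}(\Phi_I+\Phi_{I'})+C/\ell .
\end{equation}
Let $Y=cwk^{-2}\sum_{I,I'}|\alpha_{I,+}-\alpha_{I',+}|^2$. It has rank at most $2k$, and $Y\le K_J/2$ by Eq.~\eqref{S:poinc}. We have shown that $wd_x^2\le CY+C(U/\ell)\sum_I\Phi_I+C\delta^2w$. Lemma 2 completes the proof. $\square$

\paragraph{Cutting and rejoining.--}
\emph{Lemma 4.} For every $L$, $\;0\le\Delta(L):=f_*L-\mathcal F(L)\le C\delta w$.

\emph{Proof.} It suffices to treat lengths for which $\Delta(L)\ge\Delta(L')$ for all $L'\le L$. For $L\le4\ell$ the claim follows from Eq.~\eqref{S:crude}. Otherwise take a minimizing state on $L$ sites. We modify its two ends so that copies of it can be joined.

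\emph{(i) The ends are close to equilibrium.} For an interval $J$ containing an end point, the choice of $L$ gives
\[
F_J\le\mathcal F(L)-\mathcal F(L-|J|)\le f_*|J| .
\]
By Eq.~\eqref{S:crude},
\begin{equation}
\sum_{j\in J}\langle n_j^2\rangle\le C(|J|+\ell).\label{S:depth}
\end{equation}
For the end cell $I$, Eq.~\eqref{S:ent} gives $\langle K_I\rangle\le C\ell(T^{3/2}+U)$. Lemma 2 and Eq.~\eqref{S:poinc} give $\langle\Phi_I\rangle\le C\delta^2\ell^2$ and $\langle|\alpha_{B,\pm}-\alpha_{I,\pm}|^2\rangle\le C\delta^4$ for any sufficiently long $B\subset I$.

Put $\ell'=\lfloor(\delta w)^{-1/2}/4\rfloor\le\ell/2$. By averaging over positions, $I$ contains adjacent intervals $A$ and $B$ of $\ell'$ sites each, with $B$ nearer to the end, such that
\begin{equation}
\sum_{j\in A\cup B}\langle n_j^2\rangle\le C\ell',\qquad\langle K_{A\cup B}\rangle\le C\delta w.\label{S:short}
\end{equation}
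Discard the $L_d\le\ell$ sites beyond $B$. By superadditivity and Eq.~\eqref{S:crude}, this changes the free energy by at most $-f_*L_d+C\delta w$.

\emph{(ii) Measurement.} Measure $B$ in the coherent-state basis, and denote the average over outcomes by $\mathbb E$. Let $z=(z_+,z_-)$ be the measured values of $\alpha_{B,\pm}$, and set $\psi_j=\sum_\pm z_\pm e^{\pm iQj}$. Moments of $z$ are anti-normally ordered moments of $\alpha_B$, so the measurement adds $O(1/\ell')$ to second moments. Equations \eqref{S:poinc} and \eqref{S:short} give
\begin{equation}
\mathbb E|z|^4\le C,\qquad\mathbb E\langle|b_j-\psi_j|^2\rangle\le C/\ell'\quad(j\in A).\label{S:meas}
\end{equation}

Let $\zeta$ be a point nearest to $z$ in the set $\mathcal M=\{z:z_+z_-=0,\ |z|^2=\rho\}$ of plane waves. We claim that $\mathbb E|z-\zeta|^2\le C\delta^2$. To see this, regard the outcome as a marginal of the coherent-state distribution of the whole cell $I$. Let $z'$ be the value of $a_{I,\pm}/\sqrt\ell$ in that distribution. Step (i) gives $\mathbb E|z-z'|^2\le C(\delta^4+1/\ell')\le C\delta^2$. Furthermore,
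\[
\operatorname{dist}(z',\mathcal M)^2\le C\big[(|z'|^2-\rho)^2+|z'_+z'_-|^2\big],
\]
and the mean of the right side is at most $C(\langle\Phi_I\rangle+\ell)/\ell^2\le C\delta^2$. The claim follows.

\emph{(iii) A classical end.} Let $\chi_j$ decrease in steps $O(1/\ell')$, from $1$ on the two innermost sites of $A$ to $0$ on $B$. Attenuate each site with amplitude $\chi_j$ and displace it by $(1-\chi_j)\psi_j$. Normally ordered moments are then those of $\psi_j+\chi_j(b_j-\psi_j)$. Since $\psi$ lies in the kernel of $K$, Eqs.~\eqref{S:short} and \eqref{S:meas} bound the mean kinetic energy of $A\cup B$ by
\[
C\langle K_{A\cup B}\rangle+C/\ell'^2\le C\delta w .
\]
Next append a thermal cell, displaced by a field whose valley amplitudes interpolate linearly from $z$ on its first two sites to $\zeta$ on its last two. The displacement costs a mean kinetic energy $C\,\mathbb E|z-\zeta|^2/\ell\le C\delta w$. The new segment ends in a coherent plane wave.

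\emph{(iv) Entropy.} Let $O$ be the union of the regions $A\cup B$ at both ends, and $O^c$ the interior. Tracing out $O$ lowers the entropy by at most $S_O$. Conditioning $O^c$ on a measurement in $O$ lowers its mean entropy by at most $S_O$ again. Indeed, the information about the outcome held by $O^c$ is at most that held by a system purifying $O$, whose entropy is $S_O$. By the inequality $S_{12}\ge S_1-S_2$~\cite{AL}, restoring the modified region lowers the entropy by at most the entropy of that region. By Eq.~\eqref{S:ent}, each of these three losses is on average at most $C\delta w/T$. (At $T=0$ this step is not needed.) For a given outcome the thermal cells are independent tensor factors.

\emph{(v) Joining.} Place independently prepared copies side by side. Apply to each in turn a global phase rotation and, if needed, complex conjugation in the number basis, so that its left plane wave continues the right plane wave of its predecessor. These operations preserve energy, entropy and all $\langle n_j^2\rangle$. The kinetic terms across the joints vanish.

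It remains to bound the interactions that involve a modified or appended site, or that link different copies. Use $2n_in_j\le n_i^2+n_j^2$. A site at distance $d$ from the nearer end of its copy then has total weight at most $CU$, and at most $CU(d-2\ell)^{-2}$ if $d>2\ell$. The bound \eqref{S:depth} holds on average for the new state, by Eq.~\eqref{S:meas}. Summation by parts bounds these terms by $CU\ell\le C\delta w$ per copy. The chemical-potential terms of the modified and appended sites obey the same bound.

Averaging over outcomes can only increase the entropy. A copy of new length $L'$ thus contributes at most $\mathcal F(L)+f_*(L'-L)+C\delta w$ to the free energy. Repeat a long string of copies periodically and average over translations. This gives translation-invariant trial states, so the last expression is at least $f_*L'$. $\square$

Now fix a segment $\Lambda$ of $R$ blocks, write $H=H_\Lambda$, and let $G=F_\Lambda-\mathcal F(|\Lambda|)\ge0$. Cut out disjoint intervals $J_a$ and apply Lemma 4 to the remaining pieces. In every state,
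\begin{equation}
G\ge\sum_a\big(F_{J_a}-f_*|J_a|-C\delta w\big).
\end{equation}
The error is proportional to the number of intervals and does not depend on $R$. Let $X$ be any set of bonds $(x,x+1)$ between blocks, and let $0\le\gamma_I\le1$ be any weights on cells. Then
\begin{equation}
G\ge cw\sum_{x\in X}\langle d_x^2\rangle-C\delta w|X|,\qquad
G\ge\frac U{4\ell}\sum_I\gamma_I\langle n_I^2\rangle-C\delta w\sum_I\gamma_I,\label{S:key}
\end{equation}
where $n_I$ is the particle number of cell $I$. The first bound follows from Lemma 3 by averaging over even and odd bonds. The second follows from Eq.~\eqref{S:crude} by averaging over the level sets of $\gamma$.

\paragraph{Imaginary-time propagation.--}
Let $T>0$, $Z=\operatorname{Tr}e^{-H/T}$ and $\beta=\delta^{-1/4}$. Choose a time step $\tau\in[C_1\beta/w,\,2C_1\beta/w]$, with $C_1$ a large constant, such that $p=1/T\tau$ is an integer. This is possible because $\beta T/w$ is small. We write $\|\cdot\|_p$ for the Schatten norm.

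\emph{Lemma 5.} (i) If $P$ projects onto $d_x\ge1/2$ for all bonds in a set $X$, then
\[
\|Pe^{-\tau H}\|_p\le Z^{1/p}e^{-(\beta-1)|X|}.
\]
(ii) Let $X$ be a set of blocks and $\epsilon_x=\pm1$. If $P$ and $P'$ project onto $\epsilon_xs_x\ge1/2$ and $\epsilon_xs_x\le-1/2$, respectively, for all $x\in X$, then $\|Pe^{-\tau H}P'\|_p$ obeys the same bound.

\emph{Proof.} We use exponential weights in the manner of Combes and Thomas~\cite{CT}. Let $W$ be a bounded real function of at most $2|X|$ of the variables $s_x$, with Lipschitz constant $C\beta$ in each. Removing one particle changes $W$ by $O(\beta w)$.

The terms of $H$ that do not commute with $W$ have the form $|A|^2$, with $A$ linear or quadratic in the $b_j$. Split $A=\sum_\nu A_\nu$ into boundedly many parts, where $A_\nu$ shifts the block imbalances by $\nu$. Then $e^WA_\nu e^{-W}=e^{D_\nu}A_\nu$, where $D_\nu$ is a real function of the imbalances with $D_0=0$ and $|D_\nu|\le C\beta w$. For any vector $\phi$,
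\begin{equation}
\operatorname{Re}\langle\phi,e^W|A|^2e^{-W}\phi\rangle
=\Big\|\sum_\nu\cosh D_\nu\,A_\nu\phi\Big\|^2-\Big\|\sum_\nu\sinh D_\nu\,A_\nu\phi\Big\|^2
\ge\|A\phi\|^2-C\beta^2U\,y\,(\|A\phi\|+y),
\end{equation}
with $y=\sum_{\nu\ne0}\|A_\nu\phi\|$.

A kinetic term inside a cell commutes with the valley modes, and causes no error. Two kinetic terms cross the boundary between adjacent cells $I$ and $I'$. For these, $\|A\phi\|^2\le C\langle n_I+n_{I'}\rangle$ and $y^2\le C\langle n_I+n_{I'}\rangle/\ell$. For an interaction term with sites in $I$ and $I'$, both $\|A\phi\|^2$ and $y^2$ are at most $C\langle n_I^2+n_{I'}^2\rangle$.

Only terms touching a block on which $W$ depends contribute. Sum them using $\ell^{-1/2}\le C\delta$, $U\ell^2\le\delta^2$ and $n_I\le\ell+n_I^2/\ell$. This gives
\[
\operatorname{Re}(e^WHe^{-W})\ge H-C\beta^2\delta U\sum_I\gamma_I(\ell+n_I^2/\ell),
\]
with $0\le\gamma_I\le1$ and $\sum_I\gamma_I\le Ck|X|$. Since $\beta^2\delta$ is small, the second bound in Eq.~\eqref{S:key} shows that in every state
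\begin{equation}
\langle\operatorname{Re}(e^WHe^{-W})\rangle-TS_\Lambda\ge\mathcal F(|\Lambda|)+G/2-C\beta^2\delta w|X|.\label{S:tilt}
\end{equation}

For two such weights $W_0$ and $W_1$, let $W_u=W_0+u(W_1-W_0)$ and $\mathcal A_u=e^{W_u}He^{-W_u}-(W_1-W_0)/\tau$. Then
\begin{equation}
\|e^{W_1}e^{-\tau H}e^{-W_0}\|_p^p\le\sup_{0\le u\le1}\operatorname{Tr}e^{-\operatorname{Re}\mathcal A_u/T}.\label{S:holder}
\end{equation}
To prove this, first restrict to a bounded total particle number, which all operators conserve. The operator on the left is a product of $M$ factors $1-\tau\mathcal A_u/M+O(M^{-2})$, with $u=0,1/M,\dots$. Apply H\"older's inequality with exponent $Mp$ for each factor. Then let $M\to\infty$ and remove the restriction.

For (i) take $W_0=0$ and $W_1=\beta\sum_{x\in X}\min(4d_x^2,1)$. For large $C_1$, the first bound in Eq.~\eqref{S:key} gives $\langle W_1\rangle/\tau\le G/2+C\delta w|X|$. For (ii) take $W_0=W_1=\beta\sum_{x\in X}\epsilon_x\hat s_x$, where $\hat s_x$ is $s_x$ clipped to $[-1/2,1/2]$.

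In both cases Eq.~\eqref{S:tilt} and the Gibbs variational principle bound the right side of Eq.~\eqref{S:holder} by $Z\exp(C\beta^2\delta w|X|/T)$. Its $p$-th root is at most $Z^{1/p}e^{C\beta^3\delta|X|}\le Z^{1/p}e^{|X|}$. The projectors supply the factor $e^{-\beta|X|}$. $\square$

\paragraph{Proof of the Proposition.--}
We expand $\operatorname{Tr}(e^{-\tau H}e^{\beta\Pi/20})^p$ by inserting the spectral projectors of the $\sigma_x$ between the $p$ factors. This gives a sum, with complex amplitudes, over sign configurations on a cylinder of $R$ columns and $p$ rows.

Call an edge of the cylinder broken if its end points have opposite signs. A contour is a maximal connected set of broken edges, two edges being adjacent when they border a common plaquette. A contour is \emph{relevant} if it has an odd number of edges in some row. The value of $\Pi$ in a row is the parity of the number of edges of relevant contours in that row.

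\emph{Counting.} Each plaquette contains an even number of edges of any contour. The parity of a contour can therefore change from one row to the next only if it contains a temporal edge of the first or last column. A relevant contour either contains one of these $2p$ edges, or meets every row. The number of possible relevant contours with $n$ edges is thus at most
\begin{equation}
C^n\big(p+R\,\mathbf 1[n\ge p]\big).\label{S:count}
\end{equation}

\emph{Amplitudes.} Let $\Gamma$ be a family of disjoint contours with $|\Gamma|$ edges in total. The event that all of them occur depends on the signs at no more than $6|\Gamma|$ points. At each of these points, specify in addition whether $|s_x|\ge1/2$. The event splits into at most $4^{6|\Gamma|}$ parts, each with an amplitude
\[
\operatorname{Tr}\prod_{l=1}^p\big(P_le^{-\tau H}P_{l+1}\big),
\]
where $P_l$ is a product of spectral projectors of the $s_x$ in row $l$, and $P_{p+1}=P_1$.

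Every edge of $\Gamma$ forces a defect. A broken spatial edge forces $d_x\ge1$ on that bond. A broken temporal edge with an end point at which $|s_x|<1/2$ forces $d\ge1/2$ on a bond adjacent to that point. Any other broken temporal edge is a jump as in Lemma 5(ii). At most five edges force the same defect, so there are at least $|\Gamma|/5$ defects.

To the factor $l$ apply whichever part of Lemma 5 is stronger, counting the bond defects in row $l$ or the jumps between rows $l$ and $l+1$. By H\"older's inequality, the amplitude of the event has modulus at most
\begin{equation}
Z\,4^{6|\Gamma|}e^{-(\beta-1)|\Gamma|/10}.\label{S:amp}
\end{equation}

\emph{Summation.} A union bound is not available for complex amplitudes, so we use inclusion-exclusion. The factor $\exp(\frac\beta{20}\sum_l\Pi_l)$ is a function $\Psi(\mathcal C)$ of the family $\mathcal C$ of relevant contours. The same parity rule defines $\Psi(\Gamma)\le e^{\beta|\Gamma|/20}$ for any family of disjoint relevant contours. M\"obius inversion gives
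\[
\Psi(\mathcal C)=\sum_{\Gamma\subset\mathcal C}c_\Gamma,\qquad c_\emptyset=1,\qquad|c_\Gamma|\le2^{|\Gamma|}e^{\beta|\Gamma|/20}.
\]
For large $\beta$, Eqs.~\eqref{S:count} and \eqref{S:amp} then yield
\begin{equation}
\frac1Z\operatorname{Tr}(e^{-\tau H}e^{\beta\Pi/20})^p\le\prod_{\gamma\ \rm relevant}\big(1+e^{-\beta|\gamma|/30}\big)\le\exp\big(Cpe^{-c\beta}+CRe^{-c\beta p}\big).
\end{equation}

For self-adjoint $A$ and $B$, $\operatorname{Tr}e^{p(A+B)}\le\operatorname{Tr}(e^{A}e^{B})^p$~\cite{Araki}. The same bound therefore holds for $Z^{-1}\operatorname{Tr}e^{-(H-\beta\Pi/20\tau)/T}$. By the Gibbs variational principle, every state satisfies
\begin{equation}
\frac\beta{20\tau}\langle\Pi\rangle\le G+CT\big(pe^{-c\beta}+Re^{-c\beta p}\big).
\end{equation}
Since $\beta/\tau\asymp w$, $Tp=1/\tau$, $\beta p\asymp w/T$ and $e^{-c\beta}\le C\delta$, this is Eq.~\eqref{eq:prop}. The case $T=0$ follows by letting $T\to0$ with $\delta$, the segment and the state fixed. $\square$

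\paragraph{Proof of the Theorem.--}
We now allow either sign of $\tilde V_{2Q}$, and denote the prescribed filling by $\bar\rho$. Let $f(\bar\rho)$ be the minimal free energy per site at that filling, without the last two terms of Eq.~\eqref{S:H}. Use Lemma 2 with $\rho=\bar\rho$, and the trial state of Eq.~\eqref{S:upper} with its amplitude adjusted to the filling. This gives
\[
f(\bar\rho)=f_0+\tfrac12g\bar\rho^2+O(\delta^2U),
\]
locally uniformly in $\bar\rho$. The function $f$ is convex, so it has a supporting line at $\bar\rho$ of slope $g\rho$, with $\rho=\bar\rho+O(\delta)$.

For this $\rho$, every equilibrium state at filling $\bar\rho$ attains $f_*$. It therefore satisfies $F_J\le f_*|J|$ for all $J$. Equation \eqref{S:crude} and Lemma 2 give
\[
\langle n_j^2\rangle\le C,\qquad\langle\Phi_I\rangle\le C\delta^2\ell^2 .
\]

Next we compare chirality and valley imbalance. Let $\mathcal R=m\sin Q+\sum_j\kappa_j$, with the sum over the bonds inside a cell. As a one-body operator, $\mathcal R$ has norm at most $2$, and its matrix elements within the two valley modes are $O(1/\ell)$. Splitting it into valley, excited and mixed parts gives
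\[
\langle\mathcal R^2\rangle\le C\langle n^2/\ell^2+n_e^2+(n+1)(n_e+1)\rangle\le C(\langle\Phi_I\rangle+\ell).
\]
The bonds between cells add $O(1/\ell)$ to the root mean square of $\bar\kappa_x$. Hence
\begin{equation}
\big\langle(\bar\kappa_x+\rho\sin Q\,s_x)^2\big\rangle\le C\delta^2.\label{S:kappa}
\end{equation}

If $\tilde V_{2Q}<0$, then $\Phi_I$ controls $m^2$, $n_e^2$ and $(n-\rho\ell)^2$. Thus $\langle(n_\pm-\rho\ell/2)^2\rangle\le C\delta^2\ell^2$ and $\langle s_x^2\rangle\le C\delta^2$. With Eq.~\eqref{S:kappa} this proves (b).

If $\tilde V_{2Q}>0$, Lemma 3 gives $\langle(s_x-\sigma_x)^2\rangle\le\langle d_x^2\rangle\le C\delta^2$. With Eq.~\eqref{S:kappa},
\[
\langle\bar\kappa_x\bar\kappa_y\rangle=\bar\rho^{\,2}\sin^2Q\,\langle\sigma_x\sigma_y\rangle+O(\delta).
\]
For $x\neq y$, restrict the state to the segment from block $x$ to block $y$. By Lemma 4 it has $G\le C\delta w$. The Proposition then gives
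\[
1-\langle\sigma_x\sigma_y\rangle=2\langle\Pi\rangle\le C\delta+C|x-y|e^{-cw/T},
\]
which proves (a). $\square$

\end{document}
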